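# Transverse Momentum Distributions On-The-Light-Cone to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the transverse-momentum-dependent (TMD) operator, defined with light-like Wilson lines and the square root of the soft function, has a special conformal symmetry with no anomaly. At the critical point of QCD its correlator with a twist-two conformal operator therefore equals, to all orders in $\alpha_s$, the product of an on-shell form factor, two inclusive jet functions and a Wilson loop. This gives all-order sum rules for TMD fragmentation functions and the all-order form of the small-$b$ TMD wave function. In four dimensions the corrections are proportional to the $\beta$ function and need only lower-loop input. We work them out at two loops, test the sum rules against published results, and obtain the two-loop matching of the leading conformal wave.

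## 1. Introduction

TMD distributions describe the motion of partons transverse to a fast hadron, and their expansion at small impact parameter $b$ enters every precise prediction of a $q_T$ spectrum. Echevarría, Idilbi and Scimemi [1] defined the TMD parton distribution (TMDPDF) on-the-light-cone, dividing the naive collinear matrix element by the square root of the soft function. They found

$$
\tilde F(x,b;Q,\mu)=\Big(\frac{Q^2b^2}{4e^{-2\gamma_E}}\Big)^{-D}\;\tilde C\otimes\phi . \tag{1}
$$

The first factor holds to all orders. The coefficient $\tilde C$ was obtained at one loop, and each further order has required a new calculation with a rapidity regulator.

Here we determine the coefficient to all orders for a class of matrix elements of the same operator. The argument combines three facts:

1. The operator lies in the null plane $x^+=0$, and one special conformal transformation only slides its Wilson lines along themselves.
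2. This symmetry fixes the dependence of a correlator on the light-front time $\tau$ between the TMD operator and a local operator.
3. For $\tau\to\infty$ the correlator gives the small-$b$ matching coefficient, while for $\tau\to0$ it factorizes into simpler objects.

The master equation is Eq. (11), solved in Eqs. (16) and (17). It leads to the sum rules (18) and the wave functions (21), (22) and (24).

We work in massless perturbation theory in $d=4-2\varepsilon$, with $a=\alpha_s/4\pi$. We take three standard results as input: the multiplicative renormalization of rapidity divergences [2,3], the conformal Ward identities of critical QCD [4], and leading-power soft-collinear factorization. The method does not determine the $x$-dependence of the forward TMDPDF.

## 2. Earlier Approaches

Direct calculations have reached three loops for the forward matching coefficients [5] and four loops for $D$ [6]. When the two fields carry different momenta, as in generalized TMDs and TMD wave functions [7], the matching is known to our knowledge only at one loop [8].

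Conformal symmetry has been used in several ways. Vladimirov related $D$ to the soft anomalous dimension at the critical point [3]. Balitsky and Chirilli identified the conformal subgroup that preserves the form of TMD operators and applied it to leading-order rapidity evolution [9]. Müller found the one-loop conformal eigenfunctions of the ERBL kernel [10]. Exchanging a null plane with null infinity is an idea of Hofman and Maldacena [11].

The closest work is that of Chen, Monni, Pang, Vita and Zhu. Building on [12], they factorized the correlator of four currents in the sequential light-cone limit [13]. At the critical point they then recovered the two-loop back-to-back charge correlation from it [14]; the $\mathcal N=4$ analogue is in [15]. We use the same kind of factorization and the same passage to four dimensions, with two differences:

1. We apply it to a single TMD operator, for which the light-cone limit turns out to be exact.
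2. The two momenta and the twist-two operator are arbitrary.

The square of our charge sum rule is implicit in [14]. We believe that the master equation, the energy sum rule and the wave functions are new.

## 3. The TMD Operator On-The-Light-Cone

Let $x^2=2x^+x^--\mathbf x^2$, and let $n$ be the null vector along $x^-$. Write $\chi(z,\mathbf x)$ for the good component of the quark field at $(x^+,x^-,\mathbf x)=(0,z,\mathbf x)$, with a Wilson line running to $+\infty$ along $n$. The line is damped by $e^{-\delta^+\sigma}$, where $\sigma$ is the distance from the field, as in [2]. The operator of [1] is

$$
\Phi(k_1,k_2)=\frac{Z}{\sqrt{S}}\int dz_1dz_2\,e^{-i(k_1z_1+k_2z_2)}\,\bar\chi(z_1,\mathbf x_1)\gamma^+\chi(z_2,\mathbf x_2), \tag{2}
$$

with $b=|\mathbf x_1-\mathbf x_2|\neq0$ and $Z$ the $\overline{\rm MS}$ factor. A field with $k_a>0$ creates a parton. TMDPDFs and TMD fragmentation functions (TMDFFs) have $k_1=-k_2$, and wave functions have $k_1,k_2>0$.

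With $\zeta=-2k_1k_2\,\delta^-/\delta^+-i0$, which replaces $Q^2$ of Eq. (1), the evolution equations are

$$
\frac{d\ln\Phi}{d\ln\zeta}=-D,\qquad \frac{dD}{d\ln\mu}=\Gamma,\qquad \frac{d\ln\Phi}{d\ln\mu}=-\Gamma\ln\frac{\zeta}{\mu^2}-\gamma^V . \tag{3}
$$

Here $\Gamma=4C_Fa+\Gamma_1a^2+\dots$ is the cusp anomalous dimension, with $\Gamma_1=4C_F[(\frac{67}{9}-2\zeta_2)C_A-\frac{10}{9}n_f]$. We also use $L_T=\ln(\mu^2b^2e^{2\gamma_E}/4)$.

The function $\beta(a,\varepsilon)=-a(\varepsilon+\beta_0a+\beta_1a^2+\dots)$ vanishes at

$$
\varepsilon_*=-\beta_0a-\beta_1a^2-\dots \tag{4}
$$

Renormalized quantities are regular in $\varepsilon$. Their values at $\varepsilon=0$ and $\varepsilon=\varepsilon_*$ thus differ by $\varepsilon_*$ times a power series fixed by lower loops, as in the generalized Crewther relation [16].

Let $O_N$ be the all-plus component of a twist-two conformal primary of spin $N$, with twist $t_N=2-2\varepsilon+\gamma_N$. We take either the non-singlet quark operators, with $O_1=J^+$, or the energy-momentum tensor $T^{++}$. The object to be computed is

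$$
G_N(\tau)=\langle0|\,O_N(\tau,0,\mathbf 0)\,\Phi(k_1,k_2)\,|0\rangle,\qquad \tau>0, \tag{5}
$$

where a field with $k_a<0$ is placed to the left of $O_N$.

### 3.1 Ward Identity

Consider the map

$$
x^+\to\frac{x^+}{1+cx^+},\qquad \mathbf x\to\frac{\mathbf x}{1+cx^+},\qquad x^-\to x^--\frac{c\,\mathbf x^2}{2(1+cx^+)} . \tag{6}
$$

It multiplies the metric by $(1+cx^+)^{-2}$, which equals one on the plane $x^+=0$. Its generator $K$ is the special conformal generator of the Schrödinger group. The map preserves the direction of $n$, so it does not mix good or all-plus components with others. Hence $K$ acts as $\frac12\mathbf x^2\partial_z$ on $\chi$, and as $\tau^2\partial_\tau+t_N\tau$ on the operator in Eq. (5).

The variation of the action is $\beta(a,\varepsilon)$ times an insertion of $\int d^dy\,y^+F^2(y)$, up to BRST-exact and equation-of-motion terms [4]. It vanishes at $\varepsilon_*$. An anomaly could still come from the divergences of $\Phi$, but neither kind produces one:

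1. *Ultraviolet divergences.* For $b\ne0$ the two legs are renormalized separately. A transverse shift of the origin changes $K$ only by Poincaré generators, so we may put a given leg at $\mathbf x=0$. Since $K$ has dimension $-1$ and boost weight $+1$, it lowers the collinear twist by two. An anomaly would be an operator with quark quantum numbers and twist $-1$. None exists, because $\chi$ has twist one and no field, derivative or power of $\delta^+$ has negative twist.
2. *Rapidity divergences.* The map translates each Wilson line rigidly along itself, so the damping factor is unchanged. The factor $S$ is a number independent of $z_1$ and $z_2$.

At $\varepsilon=\varepsilon_*$ we therefore have

$$
\Big[\tau^2\partial_\tau+t_N\tau+\tfrac i2\big(k_1\mathbf x_1^2+k_2\mathbf x_2^2\big)\Big]G_N=0 , \tag{7}
$$

with solution

$$
G_N(\tau)=\tau^{-t_N}\,e^{i(k_1\mathbf x_1^2+k_2\mathbf x_2^2)/2\tau}\,g_N,\qquad \partial_\tau g_N=0 . \tag{8}
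$$

### 3.2 Short Light-Front Times

Let $\tau\to0$ at fixed $k_a$ and $\mathbf x_a$. A parton that travels between $\mathbf x_a$ and the origin in this time has on-shell momentum $p_a$, with $p_a^+=k_a$ and $\mathbf p_a=-k_a\mathbf x_a/\tau$. The hard scale is

$$
Q^2=-2p_1\!\cdot p_2=-\frac{k_1k_2b^2}{\tau^2}-i0 ,
$$

and $|Q^2|\gg|k_a|/\tau\gg1/b^2$. In position space both quark fields approach the light cone of $O_N$. This is the sequential light-cone limit, and the leading regions are those of [12,13].

*Hard region.* At $O_N$ it gives the $\overline{\rm MS}$-subtracted on-shell form factor $C_N$, defined by $\langle0|O_N|q\bar q\rangle=C_N\,\bar v\gamma^+u$. There is no hard region at the quark fields. The only candidate scale there, $n\cdot p_a$, depends on the normalization of $n$.

*Collinear regions.* Each gives the propagator of the gauge-invariant field $\chi$, whose spectral density is the inclusive jet function $J(s)$. Since $p^-=(\mathbf p^2+s)/2k$, the free propagator at fixed $k_a$ and $\tau$ is multiplied by

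$$
\int ds\,J(s)\,e^{-is\tau/2k_a}=\tilde j(L_a),\qquad L_a=\ln\frac{2k_ae^{-\gamma_E}}{i\tau\mu^2} . \tag{9}
$$

This is the Laplace-space jet function of [17]. Note that $L_Q\equiv\ln(Q^2/\mu^2)=L_1+L_2+L_T$.

*Soft region.* It gives a Wilson loop $W$. The contour comes in from infinity along $n$, follows the two classical paths through $O_N$, and leaves along $n$. Points on different sides are spacelike separated, so $W$ is real and does not depend on the signs of the $k_a$.

By Lorentz invariance, $W$ depends only on $\mu b$ and $\delta^+b^2/\tau$. It carries the whole rapidity divergence of the unsubtracted operator, so $\ln W$ is linear in $\ln\delta^+$ with slope $2D$. The same holds for $\ln S$ as a function of $\ln(\delta^+\delta^-)$. Therefore

$$
\frac{W}{\sqrt S}=w(L_T)\Big(\frac{\delta^+b^2}{2\tau^2\delta^-}\Big)^{D}=w(L_T)\Big(\frac{\zeta}{Q^2}\Big)^{-D}, \tag{10}
$$

which defines $w$.

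Collecting the three regions gives the master equation

$$
\boxed{\;G_N=G_0\;C_N\;\tilde j(L_1)\,\tilde j(L_2)\;w(L_T)\,\Big(\frac{\zeta}{Q^2}\Big)^{-D}\;} \tag{11}
$$

Here $G_0\propto|k_1k_2|^{1-\varepsilon}\tau^{-2+2\varepsilon}e^{i(k_1\mathbf x_1^2+k_2\mathbf x_2^2)/2\tau}$ is the free correlator for $J^+$.

So far Eq. (11) holds up to powers of $\tau$. Now set $\varepsilon=\varepsilon_*$, divide out the phase and multiply by $\tau^{t_N}$. By Eq. (8) the left side is constant. At each order in $a$, the right side is a polynomial in $\ln\tau$ plus a remainder that vanishes as $\tau\to0$. The polynomial must then be constant and the remainder identically zero. **At the critical point Eq. (11) is exact for every $\tau$, to all orders in $a$.**

### 3.3 The Wilson Loop

The only unfamiliar factor is $w$. Put $g_\varepsilon=e^{-\varepsilon\gamma_E}\Gamma(1-\varepsilon)$, $\kappa=4aC_Fg_\varepsilon e^{\varepsilon L_T}$ and $\delta'=\delta^+b^2/2\tau$. One-gluon exchange in Feynman gauge gives

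$$
\begin{aligned}
\ln W&=\kappa\Big\{-\frac1{2\varepsilon^2}+\int_0^1\!dt\int_0^\infty\!d\rho\,e^{-\delta'\rho}\big[(1-t+\rho t)^{\varepsilon-1}-(\rho t)^{\varepsilon-1}\big]\Big\}\\
&=\kappa\Big\{-\frac1{2\varepsilon^2}+\frac1\varepsilon\big[\ln\delta'+\gamma_E+\psi(1+\varepsilon)-\psi(-\varepsilon)\big]\Big\}.
\end{aligned} \tag{12}
$$

The first term is the cusp at $O_N$. The integral is the exchange between a finite side and the two infinite ones. To evaluate it for $\delta'\to0$, set $u=\rho t$ and add and subtract $(1+u)^{\varepsilon-1}$.

The soft function is $\ln S=(\kappa/\varepsilon)[\ln(\delta^+\delta^-b^2/2)+\gamma_E-\psi(-\varepsilon)]$. This confirms Eq. (10) and gives $\ln w=\kappa\,h(\varepsilon)$, where

$$
h(\varepsilon)=-\frac1{\varepsilon^2}+\frac{\gamma_E+2\psi(1+\varepsilon)-\psi(1-\varepsilon)}{2\varepsilon}=-\frac1{\varepsilon^2}+\frac32\zeta_2-\frac12\zeta_3\varepsilon+\dots \tag{13}
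$$

At two loops $\ln w$ has no $C_F^2$ term, by non-abelian exponentiation. A quark loop only changes the power of the gluon propagator, so the bare $n_f$ term at $L_T=0$ is

$$
-\frac{8a^2C_Fn_f}{3\varepsilon}\;\frac{g_\varepsilon^2\,(1-\varepsilon)}{(1-2\varepsilon)(1-2\varepsilon/3)}\;h(2\varepsilon). \tag{14}
$$

The coupling counterterm $-(\beta_0a/\varepsilon)\kappa h(\varepsilon)$ must be added to it.

## 4. $Q^2$-Dependence and Resummation

At the critical point the coupling does not run. With $C_V\equiv C_1$, the evolution equations of [17] integrate to

$$
\begin{aligned}
\ln C_V&=c_V-\tfrac14\Gamma L_Q^2-\tfrac12\gamma^VL_Q ,\\
\ln\tilde j&=c_J+\tfrac12\Gamma L^2+\gamma^JL ,\\
\ln w&=c_w-\tfrac12\Gamma L_T^2+(2\gamma^J-\gamma^V)L_T .
\end{aligned} \tag{15}
$$

At one loop $\gamma^V=-6C_Fa$ and $\gamma^J=-3C_Fa$. The last line follows from Eqs. (3) and (11).

All the $C_N$ have the same infrared divergences, so $C_N=C_V\,(Q^2/\mu^2)^{\gamma_N/2}f_N(k_1,k_2)$. Since $O_N$ is a rank-$N$ tensor contracted with $n$, the factor $f_N$ is a homogeneous polynomial of degree $N-1$. Charge conjugation gives it parity $(-1)^{N-1}$ under $k_1\leftrightarrow k_2$.

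Insert Eq. (15) into Eq. (11) and use $L_1+L_2=L_Q-L_T$. The $L_Q^2$ terms cancel. Equation (8) requires the linear term to cancel too, so $D=\frac12\Gamma L_T+\frac12\gamma^V-\gamma^J$. This rederives the relation of [3]. What remains is

$$
G_N=G_0\,f_N(k_1,k_2)\Big(\frac{Q^2}{\mu^2}\Big)^{\gamma_N/2}U , \tag{16}
$$

$$
\ln U=c_V+2c_J+c_w+\frac\Gamma4(L_1-L_2)^2-\frac\Gamma4L_T^2+(\gamma^J-\gamma^V)L_T-D\ln\frac\zeta{\mu^2}. \tag{17}
$$

The last term is the exponentiation of Eq. (1). At one loop the last three terms equal $aC_F[-L_T^2+3L_T-2L_T\ln(\zeta/\mu^2)]$, as in [1]. The remaining terms fix the normalization and the dependence on the ratio $k_1/k_2$.

From now on we set $L_T=0$ and $\zeta=\mu^2$, since Eq. (3) restores the logarithms.

## 5. Integrated Fragmentation Functions

Set $k_1=-k_2$, which integrates $O_N$ along $x^-$. Then $J^+$ and $T^{++}$ measure the charge and the plus momentum per unit transverse area at time $\tau$. A free particle is found at $\mathbf x\simeq\tau\mathbf p/p^+$. For $\tau\to\infty$ the detector at $\mathbf x=0$ therefore selects $\mathbf p=0$, the frame in which TMDFFs are defined.

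In this limit the correlator is the TMDFF matching coefficient convoluted with the same correlator at $b=0$. The latter is fixed by charge or momentum conservation. Divided by its tree value, $G_N$ thus tends to

$$
j_Q=\sum_h\frac{e_h}{e_q}\int dz\,\tilde D_{h/q}(z,b)\qquad\text{or}\qquad j_E=\sum_h\int dz\,z\,\tilde D_{h/q}(z,b),
$$

where $e_h$ is a non-singlet charge. These are the jet functions of the back-to-back charge and energy correlations [18,19], with $\sqrt S$ included.

Here $L_1-L_2=\pm i\pi$. Let $e^{c_T}$ be the quark form factor of $T^{++}$ at $Q^2=\mu^2$, divided by its tree value. Equation (16) gives, to all orders at the critical point,

$$
\boxed{\;\ln j_Q=c_V+2c_J+c_w-\frac{\pi^2}4\Gamma,\qquad \ln\frac{j_E}{j_Q}=c_T-c_V\;} \tag{18}
$$

The second relation involves no jet function and no Wilson loop.

To pass to four dimensions at two loops we need the $O(\varepsilon)$ terms at one loop. The bare one-loop TMD coefficient is

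$$
-\frac{2aC_Fg_\varepsilon}{\varepsilon}\Big\{z^{-2\eta\varepsilon}\Big[\frac{2z}{(1-z)_+}+(1-\varepsilon)(1-z)\Big]-\delta(1-z)\big[\gamma_E+\psi(-\varepsilon)\big]\Big\}, \tag{19}
$$

with $\eta=1$ for the TMDFF and $\eta=0$ for the TMDPDF. For $q\to g$ fragmentation the braces contain $z^{-2\varepsilon}[2(1-z)/z+(1-\varepsilon)z]$.

Table 1 collects the moments of Eq. (19), the result (13) and the published inputs [17,20,21]. Its last two rows are needed in Sec. 6. There $R$ is the non-singlet Adler function divided by its free value, and $m_1$ is the first moment of the TMDPDF coefficient.

*Table 1. Renormalized one-loop terms, in units of $aC_F$.*

| | $\varepsilon^0$ | $\varepsilon^1$ |
|---|---|---|
| $c_V$ | $-8+\zeta_2$ | $-16+\frac32\zeta_2+\frac{14}3\zeta_3$ |
| $c_T-c_V$ | $-2$ | $-8$ |
| $c_J$ | $7-4\zeta_2$ | $14-3\zeta_2-8\zeta_3$ |
| $c_w$ | $4\zeta_2$ | $-\frac{10}3\zeta_3$ |
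| $\ln j_Q$ | $6-9\zeta_2$ | $12+\frac32\zeta_2-\frac{52}3\zeta_3$ |
| $\ln(j_E/j_Q)$ | $-2$ | $-8$ |
| $\ln R$ | $3$ | $\frac{45}2-24\zeta_3$ |
| $m_1$ | $1-\zeta_2$ | $\frac32\zeta_2-\frac43\zeta_3$ |

The first column satisfies Eq. (18). At two loops each quantity evaluated at $\varepsilon_*$ equals its four-dimensional value minus $\beta_0$ times its entry in the second column. In four dimensions we therefore predict

$$
\begin{aligned}
(\ln j_E)^{(2)}&=(c_T+2c_J+c_w)^{(2)}-\tfrac32\zeta_2\Gamma_1+\beta_0C_F\big(6\zeta_2-\tfrac83\zeta_3\big),\\
\big(\ln j_E/j_Q\big)^{(2)}&=(c_T-c_V)^{(2)} .
\end{aligned} \tag{20}
$$

*Table 2. Two-loop terms in four dimensions, in units of $a^2C_F$. The $\ln j_E$ row is Eq. (2.21) of [19] combined with the soft function of [22].*

| | $C_F$ | $C_A$ | $n_f$ |
|---|---|---|---|
| $c_V$ [17] | $-\frac18+29\zeta_2-30\zeta_3-22\zeta_4$ | $-\frac{51157}{648}-\frac{337}{18}\zeta_2+\frac{313}9\zeta_3+22\zeta_4$ | $\frac{4085}{324}+\frac{23}9\zeta_2+\frac29\zeta_3$ |
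| $c_T-c_V$ [20] | $-\frac{13}3+16\zeta_2-32\zeta_3$ | $-\frac{167}9-\frac{44}3\zeta_2+32\zeta_3$ | $\frac{20}9+\frac83\zeta_2$ |
| $c_J$ [17] | $\frac98-\frac{41}2\zeta_2-6\zeta_3+41\zeta_4$ | $\frac{53129}{648}-\frac{155}6\zeta_2-18\zeta_3-\frac{37}2\zeta_4$ | $-\frac{4057}{324}+\frac{13}3\zeta_2$ |
| $\ln j_E$ | $-\frac{53}{24}+4\zeta_2-74\zeta_3+60\zeta_4$ | $\frac{23653}{648}-\frac{141}2\zeta_2+\frac{145}9\zeta_3$ | $-\frac{1997}{324}+11\zeta_2+\frac{26}9\zeta_3$ |
| $\ln R$ [21] | $-6$ | $\frac{123}2-44\zeta_3$ | $-11+8\zeta_3$ |
| $c_w$ | $0$ | $-\frac{2428}{81}+\frac{335}9\zeta_2-\frac{44}9\zeta_3-15\zeta_4$ | $\frac{328}{81}-\frac{50}9\zeta_2+\frac89\zeta_3$ |

The $C_F$ and $n_f$ entries of $c_w$ come from Sec. 3.3. These two columns are thus independent tests of the first line of Eq. (20), and both pass. We used the $C_A$ column of that line to fix the remaining entry of $c_w$.

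The second line can be tested in every colour structure. The back-to-back energy and charge correlations share their hard function, so they differ by $(j_E/j_Q)^2$. Their two-loop contact terms are given in Eq. (2.27) of [19] and Eq. (17) of [14]. Normalized to Born, the $C_FC_A$ parts are

$$
-\tfrac{764}9-\tfrac{208}9\zeta_2+\tfrac{364}3\zeta_3-16\zeta_4\qquad\text{and}\qquad-\tfrac{430}9+\tfrac{56}9\zeta_2+\tfrac{172}3\zeta_3-16\zeta_4 .
$$

Half their difference is the $C_A$ entry of $c_T-c_V$. The $C_F^2$ and $n_f$ terms agree as well.

## 6. The Wave Function at $O(\alpha_s^2)$

Now take $k_1=xP$ and $k_2=\bar xP$, with $\bar x=1-x$. At leading power in $b$,

$$
\Phi|0\rangle=\sum_N\Psi_N(x,b)\,P^{1-N}O_N(P)|0\rangle ,
$$

where $O_N(P)$ is the Fourier transform along $n$. We normalize $\Phi$ so that $\int dx\,\Psi_1=1$ in the free theory. The TMD wave function of a meson is the sum of the $\Psi_N$, weighted by the conformal moments of its distribution amplitude.

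Different primaries are orthogonal. Hence $\Psi_N$ is the ratio of $G_N$ to $P^{1-N}\langle O_N(\tau)O_N(P)\rangle$ at $\tau\gg Pb^2$, and the denominator does not depend on $x$. Since $L_1-L_2=\ln(x/\bar x)$, Eq. (16) gives, to all orders at the critical point,

$$
\boxed{\;\Psi_N\propto(x\bar x)^{1-\varepsilon_*+\gamma_N/2}\,\exp\Big[\frac\Gamma4\ln^2\frac x{\bar x}\Big]\,f_N(x,\bar x)\;} \tag{21}
$$

The polynomial $f_N$ is an on-shell form factor, whose calculation needs neither Wilson lines nor a rapidity regulator. For $N=1$ and $N=2$ its parity fixes it to be $1$ and $x-\bar x$, so these two shapes are fully explicit. As with Eq. (1), the formula refers to fixed $x$ and does not describe the end-point regions.

For $N=1$ the normalization follows too. Conservation and scale invariance fix the two-point function of $J^+$ to be $R$ times the free one. In the free theory $\Psi_1$ is the normalized function $(x\bar x)^{1-\varepsilon}$. Therefore

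$$
\Psi_1=\frac{\Gamma(4-2\varepsilon_*)}{\Gamma(2-\varepsilon_*)^2}\,(x\bar x)^{1-\varepsilon_*}\,\frac{e^{\,c_V+2c_J+c_w}}{R}\,\exp\Big[\frac\Gamma4\ln^2\frac x{\bar x}\Big]. \tag{22}
$$

By Eq. (18), the $x$-independent factor $e^{c_V+2c_J+c_w}$ equals $j_Qe^{\pi^2\Gamma/4}$. Since $j_Q$ [18] and $R$ are known at three loops, so is $\Psi_1$, up to terms proportional to the $\beta$ function.

We now determine those terms at two loops. In any dimension $\Psi_1=C(a,\varepsilon)\otimes\phi_*$, where $C$ is the $\overline{\rm MS}$ off-forward matching kernel. The function $\phi_*$ is the normalized zero mode of the ERBL kernel, and it does not depend on $\varepsilon$.

For any $\varepsilon$, the one-loop graphs of $C$ are combinations of the identity and the two light-ray kernels that make up the ERBL kernel [8,23]. All three are diagonal in Gegenbauer polynomials. On $6x\bar x$ their eigenvalue is the forward first moment $m_1$. So the four-dimensional $\Psi_1$ is Eq. (22) plus

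$$
a^2\beta_0C_F\big(\tfrac32\zeta_2-\tfrac43\zeta_3\big)\,6x\bar x . \tag{23}
$$

Using Tables 1 and 2, we obtain for QCD in four dimensions, at $\mu=2e^{-\gamma_E}/b$,

$$
\boxed{\begin{aligned}
\Psi_1=6x\bar x\Big(\frac\zeta{\mu^2}\Big)^{-D}\exp\Big\{&\frac\Gamma4\ln^2\frac x{\bar x}+(\beta_0a+\beta_1a^2)\Big[\ln(x\bar x)+\frac53\Big]\\
&+\Big(\zeta_2-\frac{31}{18}\Big)\beta_0^2a^2+aC_F(3-3\zeta_2)+a^2C_F\,n_2+O(a^3)\Big\}
\end{aligned}} \tag{24}
$$

The constant is $C_Fn_2=(c_V+2c_J+c_w-\ln R)^{(2)}+\beta_0C_F(\frac{21}2+6\zeta_2-\frac{32}3\zeta_3)$, that is,

$$
\begin{aligned}
n_2={}&C_F\Big(\frac{65}8-12\zeta_2-42\zeta_3+60\zeta_4\Big)+C_A\Big(\frac{20773}{648}-\frac{67}6\zeta_2-\frac{11}9\zeta_3-30\zeta_4\Big)\\
&+n_f\Big(-\frac{1421}{324}+\frac53\zeta_2+\frac29\zeta_3\Big).
\end{aligned} \tag{25}
$$

Equation (24) applies to longitudinal vector mesons. It also applies to the pion, in a scheme that respects non-singlet chiral symmetry.

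At one loop, dividing Eq. (24) by $1+aC_F(1-\zeta_2)$ gives

$$
\phi_*=6x\bar x\Big\{1+aC_F\Big[\ln^2\frac x{\bar x}+2-2\zeta_2\Big]+a\beta_0\Big[\ln(x\bar x)+\frac53\Big]\Big\},
$$

which is Müller's result [10]. The integral of Eq. (24) at this order is $1+aC_F(1-\zeta_2)$, the first moment of the coefficient computed in [1].

At two loops, the $C_Fn_f$ term of $\int dx\,\Psi_1$ is $-\frac{1565}{324}-\frac59\zeta_2+\frac{26}9\zeta_3$. The remaining terms at $C_A=2C_F$ are $C_F^2(\frac{45551}{648}-\frac{50}9\zeta_2-\frac{664}9\zeta_3-\frac{11}4\zeta_4)$. Both equal the corresponding first moments of the two-loop non-singlet TMDPDF coefficient [2,24]. We record this only as an observation. Our derivation does not relate the two quantities beyond one loop, and we do not find agreement at subleading colour.

## 7. Conclusions

The on-the-light-cone TMD operator is invariant under the special conformal transformation that acts on its null plane by sliding the Wilson lines. At the critical point this makes the light-cone factorization of its correlators exact. The exponentiation of the $Q^2$-dependence then extends to the whole coefficient, as given in Eqs. (16) and (17).

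Two results follow to all orders, up to $\beta$-function terms. The charge and energy moments of the quark TMDFF are fixed by on-shell form factors and one universal factor. The conformal waves of the TMD wave function take the closed form (21). For the leading wave we have obtained the complete two-loop result in four dimensions.

The forward TMDPDF has external states on both sides of the operator, and one Ward identity does not fix such a correlator. Its all-order $x$-dependence remains open.

## References

[1] M. G. Echevarría, A. Idilbi and I. Scimemi, arXiv:1209.3892; arXiv:1111.4996.

[2] M. G. Echevarría, I. Scimemi and A. Vladimirov, arXiv:1511.05590; arXiv:1604.07869.

[3] A. Vladimirov, arXiv:1610.05791; arXiv:1707.07606.

[4] V. M. Braun, A. N. Manashov, S. Moch and M. Strohmaier, arXiv:1810.04993.

[5] M.-x. Luo, T.-Z. Yang, H. X. Zhu and Y. J. Zhu, arXiv:1912.05778; arXiv:2012.03256. M. A. Ebert, B. Mistlberger and G. Vita, arXiv:2006.05329; arXiv:2012.07853.

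[6] I. Moult, H. X. Zhu and Y. J. Zhu, arXiv:2205.02249. C. Duhr, B. Mistlberger and G. Vita, arXiv:2205.02242.

[7] X. Ji and Y. Liu, arXiv:2106.05310.

[8] V. Bertone, arXiv:2207.09526. V. Bertone, M. G. Echevarría, Ó. del Río and S. Rodini, arXiv:2502.07576.

[9] I. Balitsky and G. A. Chirilli, arXiv:1905.09144.

[10] D. Müller, Phys. Rev. D **49** (1994) 2525; Phys. Rev. D **51** (1995) 3855.

[11] D. M. Hofman and J. Maldacena, arXiv:0803.1467.

[12] L. F. Alday, B. Eden, G. P. Korchemsky, J. Maldacena and E. Sokatchev, arXiv:1007.3243.

[13] H. Chen, P. F. Monni, Z. Pang, G. Vita and H. X. Zhu, arXiv:2510.07377.

[14] H. Chen, P. F. Monni, Z. Pang, G. Vita and H. X. Zhu, arXiv:2603.22388.

[15] G. P. Korchemsky, arXiv:1905.01444.

[16] D. J. Broadhurst and A. L. Kataev, hep-ph/9308274. V. M. Braun, G. P. Korchemsky and D. Müller, hep-ph/0306057.

[17] T. Becher and M. Neubert, hep-ph/0603140. T. Becher, M. Neubert and B. D. Pecjak, hep-ph/0607228.

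[18] P. F. Monni, G. Vita, Z. Xu and H. X. Zhu, arXiv:2508.00977.

[19] M. A. Ebert, B. Mistlberger and G. Vita, arXiv:2012.07859.

[20] D. de Florian, M. Mahakhud, P. Mathews, J. Mazzitelli and V. Ravindran, arXiv:1312.6528. For the vector form factor, T. Gehrmann, T. Huber and D. Maître, hep-ph/0507061.

[21] K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Phys. Lett. B **85** (1979) 277. For the $d$-dimensional two-loop polarization, A. Grozin, hep-ph/0508242.

[22] Y. Li and H. X. Zhu, arXiv:1604.01404.

[23] I. Scimemi, A. Tarasov and A. Vladimirov, arXiv:1901.04519.

[24] S. Catani, L. Cieri, D. de Florian, G. Ferrera and M. Grazzini, arXiv:1209.0158.
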